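\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,palatino}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Her}{\mathrm{Her}}

\begin{document}

\title[Stable rank one and continuous fields]{Stable rank one and the Cuntz semigroup of continuous fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Antoine, Bosa and Perera that identifies the Cuntz semigroup of a continuous field without $K_1$ obstructions over a one dimensional space with a semigroup of continuous sections. The hypotheses on the dimension and on $K_1$ serve only to show that the algebra has stable rank one. Injectivity and surjectivity then follow from a single elementary density lemma. As a result, the description holds for every separable $\C(X)$-algebra of stable rank one, over any compact Hausdorff space.
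\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz semigroup $\Cu(A)$ of a C$^*$-algebra $A$ is a fine invariant, and it is usually hard to compute. When $A$ is fibered over a compact space $X$, each $s\in\Cu(A)$ has an image $\hat s(x)$ in the Cuntz semigroup of each fiber $A_x$. One then asks whether these images determine $s$, and which sections of $F_{\Cu(A)}=\bigsqcup_x\Cu(A_x)$ arise in this way. For various trivial fields, answers were obtained in \cite{Rob}, \cite{Tik} and \cite{APS}. Antoine, Bosa and Perera treated continuous fields over a one dimensional compact metrizable space that have \emph{no $K_1$ obstructions}, meaning that the fibers have stable rank one and all their closed two-sided ideals have trivial $K_1$. They showed in \cite[Theorem 3.12]{ABP} that $s\mapsto\hat s$ is then an order isomorphism from $\Cu(A)$ onto the semigroup $\Gamma(X,F_{\Cu(A)})$ of continuous sections. Their point of view has recently been taken up in \cite{Can}, for the classification of fields of interval algebras.

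In \cite{ABP}, the order embedding and the sheaf property are deduced from the pullback theorems of \cite[Section 3]{APS}. Surjectivity requires a structure theory for $\Gamma(X,F_{\Cu(A)})$. Compact containment of sections is characterized, piecewise characteristic sections are introduced and shown to be directed and dense, and these are then approximated by elements of the algebra by means of paths of multiplier unitaries. Our purpose is to give a proof that needs none of these steps.

The argument has two independent parts. In Section \ref{sec:sr} we show that $A$ has stable rank one. For continuous fields this is a result of Antoine, Bosa, Perera and Petzka \cite[Theorem 1.11]{ABPP}. Their proof constructs short paths of invertible elements, following \cite{NOP}, and then applies the main theorem of \cite{NS}. We look instead for an invertible element in a coset of a left ideal, so that no control on the size of paths is needed. The passage from cosets to norm approximation is the one used by Herman and Vaserstein \cite{HV}, and the idea of gluing along a zero dimensional boundary, by lifting from a connected group, comes from \cite{APS}.

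In Section \ref{sec:sections} we prove the description of $\Cu(A)$ for $\C(X)$-algebras of stable rank one. The point is that, in stable rank one, the elements of $\overline{bA}$ that implement a given local comparison with $b$ contain a dense open set. Finitely many such sets have a common point, so one element implements finitely many local comparisons at once, and there is nothing to glue. Applied to one positive element, this gives the order embedding. Applied to two, it shows that the classes lying well below a continuous section form a directed set, whose supremum induces the section. This last step is a form of Riesz interpolation, which was established for stable rank one by Antoine, Perera, Robert and Thiel \cite[Theorem 3.5]{APRT} using weak cancellation, the axioms (O5) and (O6+), and Kasparov's stabilization theorem. Their theorem suggested our approach, but we do not use it, nor do we use the results of \cite{ABP} and \cite{ABPP} or the pullback theorems. All that we quote for the proof are the standard facts listed in Section \ref{sec:prelim}.

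The two parts combine in Theorem \ref{thm:main}, which is the theorem of \cite{ABP} without the assumption that the field is continuous. For surjectivity we assume that $\Cu(A)$ is countably based, as it is when $A$ is separable. This hypothesis is implicit in \cite[Theorem 3.12]{ABP}, where it enters through \cite[Proposition 3.9]{ABP}. In Section \ref{sec:further} we show that it cannot be omitted, and we recover the application in \cite{ABP} to the Murray-von Neumann sheaf. Results in \cite{ABP,ABPP,APRT,GP} are numbered as in the arXiv versions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cuntz semigroup}
For $a,b\in A_+$, write $a\preceq b$ if $a$ is a limit of elements $d^*bd$ with $d\in A$, and $a\sim b$ if $a\preceq b\preceq a$. We have $z^*z\sim zz^*$ for all $z\in A$. Also, $a\preceq b$ if $a\leq b$ or if $a\in\Her(b)=\overline{bAb}$. By \cite[Lemma 2.2]{KR},
\begin{equation}\label{eq:KR}
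\|a-b\|<\epsilon\quad\Longrightarrow\quad (a-\epsilon)_+=d^*bd\ \text{ for some }d\in A.
\end{equation}

The ordered semigroup $\Cu(A)$ consists of the classes $[a]$ of positive elements of $A\otimes\mathcal K$, with orthogonal addition. We use the following facts from \cite{CEI} (see also \cite{GP}). Increasing sequences in $\Cu(A)$ have suprema, and $[a]=\sup_n[(a-1/n)_+]$. The compact containment $s\ll[a]$ holds exactly when $s\leq[(a-\epsilon)_+]$ for some $\epsilon>0$. In particular, if $s_1,s_2\ll t$, then $s_1,s_2\ll r\ll t$ for some $r$. The maps induced by $^*$-homomorphisms preserve addition, order, $\ll$ and suprema of increasing sequences, that is, they are morphisms in the category $\Cu$.

We call $\Cu(A)$ \emph{countably based} if it has a countable subset $\mathcal B$ such that each element is the supremum of a $\ll$-increasing sequence from $\mathcal B$. This holds if $A$ is separable.

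\subsection{Stable rank one}
Let $A^\sim$ denote $A$ with a new unit adjoined, even if $A$ is unital. For a C$^*$-subalgebra $H\subseteq A$ we identify $H^\sim$ with $H+\mathbb C1\subseteq A^\sim$. The algebra $A$ has \emph{stable rank one} if the invertible elements are dense in $A^\sim$. This property passes to quotients, to hereditary subalgebras and to $A\otimes\mathcal K$ (see \cite{Rie1} and \cite[Proposition 2.10]{GP}).

Two facts about $K_1$ are needed. If $H$ has stable rank one and $K_1(H)=0$, then the invertible group of $H^\sim$ is path connected \cite[Theorem 2.10]{Rie2}. By Morita invariance, a hereditary subalgebra has the same $K_1$-group as the closed two-sided ideal it generates (\cite{Br}, and \cite{Ex} without countability assumptions).

\subsection{$\C(X)$-algebras}
Throughout, $X$ is a compact Hausdorff space, and a \emph{$\C(X)$-algebra} is a C$^*$-algebra $A$ on which $\C(X)$ acts unitally by central multipliers. For closed $K\subseteq X$ put $A(K)=A/\C_0(X\setminus K)A$. The \emph{fiber} at $x$ is $A_x=A(\{x\})$, and $a(x)\in A_x^\sim$ denotes the image of $a\in A^\sim$. For $a\in A$ and $\lambda\in\C(X)$ we have $(\lambda a)(x)=\lambda(x)a(x)$. The function $x\mapsto\|a(x)\|$ is upper semicontinuous, and its maximum on $K$ is the norm of the image of $a$ in $A(K)$ (see \cite[Proposition 2.8]{Bl}). In particular $A$ embeds in $\prod_xA_x$, so inequalities in $A$ can be checked fiberwise. \emph{Continuous fields} are the $\C(X)$-algebras for which all these norm functions are continuous.

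The algebra $A\otimes\mathcal K$ is a $\C(X)$-algebra with fibers $A_x\otimes\mathcal K$. Hence we may assume that $A$ is stable in statements about $\Cu(A)$.

If $X$ is metrizable and $\dim X\leq1$, then $X$ has a basis of open sets whose boundaries have dimension at most zero. Every open cover of a compact space of dimension at most zero is refined by a finite partition into compact sets (see \cite[Chapter 1]{En}).

\subsection{Continuous sections}
Let $A$ be a $\C(X)$-algebra. A \emph{section} is a map $f\colon X\to F_{\Cu(A)}=\bigsqcup_x\Cu(A_x)$ with $f(x)\in\Cu(A_x)$ for all $x$. Sections are added and ordered pointwise. A class $s=[a]$ \emph{induces} the section $\hat s(x)=[a(x)]$. As in \cite{ABP}, we give $F_{\Cu(A)}$ the topology generated by the sets
\[
U_s^{\gg}=\bigsqcup_{x\in U}\{p\in\Cu(A_x)\mid \hat t(x)\ll p\text{ for some }t\gg s\},
\]
where $U\subseteq X$ is open and $s\in\Cu(A)$. We write $\Gamma(X,F_{\Cu(A)})$ for the set of continuous sections. The next two lemmas unwind these definitions. They are variants of \cite[Lemma 2.2(i) and Proposition 2.4]{ABP}, and we prove them in full.

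\begin{lemma}\label{lem:local}
Let $A$ be a $\C(X)$-algebra and let $x\in X$.
\begin{enumerate}[\rm(i)]
\item Let $a,b\in A_+$ satisfy $a(x)\preceq b(x)$, and let $c=(a-\epsilon)_+$ with $\epsilon>0$. Then there is $v\in\overline{bA}$ such that $v^*vc^{1/2}=c^{1/2}$ in all fibers near $x$.
\item If $s'\ll s$ and $t$ in $\Cu(A)$ satisfy $\hat s(x)\leq\hat t(x)$, then $\widehat{s'}\leq\hat t$ near $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Choose $d\in A$ with $\|(a-d^*bd)(x)\|<\epsilon/2$. This inequality persists on a closed neighborhood $K$ of $x$. By \eqref{eq:KR}, applied in $A(K)$, there is $e\in A$ with $e^*be=(a-\epsilon/2)_+$ on $K$. Put $v=b^{1/2}e\varphi(a)$, where $\varphi$ is continuous, $\varphi(0)=0$ and $\varphi(\tau)=(\tau-\epsilon/2)^{-1/2}$ for $\tau\geq\epsilon$.

(ii): Assume that $A$ is stable. Write $s=[a]$ and $t=[b]$, and choose $\epsilon$ with $s'\leq[c]$. Near $x$, the element $v$ from (i) gives $c=c^{1/2}v^*vc^{1/2}\sim vcv^*\preceq b$.
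\end{proof}

\begin{lemma}\label{lem:cont}
For a section $f$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $f$ is continuous.
\item For all $x\in X$ and $p\ll f(x)$, there is $r\in\Cu(A)$ with $p\leq\hat r(x)$ and $\hat r\leq f$ near $x$.
\item For all $x\in X$ and $p\ll f(x)$, there is $r\in\Cu(A)$ with $p\leq\hat r(x)$ and $\hat r\leq f$ on $X$.
\end{enumerate}
In particular, induced sections are continuous.
\end{lemma}
\begin{proof}
(i) $\implies$ (ii): Positive elements lift, so $f(x)=\hat t(x)$ for some $t$. Choose $r\ll r'\ll t$ with $p\leq\hat r(x)$. Then $f^{-1}(X_r^\gg)$ is a neighborhood of $x$ on which $\hat r\leq f$.

(ii) $\implies$ (iii): Replace $r=[a]$ by $[\lambda a]$, where $\lambda\in\C(X)_+$ is $1$ at $x$ and vanishes outside the given neighborhood.

(iii) $\implies$ (i): Let $f(x)\in U_s^\gg$, so that $x\in U$ and $\hat t(x)\ll p\ll f(x)$ for some $t\gg s$ and some $p$. Take $r$ as in (iii). Choose $r'\ll r$ with $\hat t(x)\leq\widehat{r'}(x)$, and $t'$ with $s\ll t'\ll t$. By Lemma \ref{lem:local}(ii), for $y$ near $x$ we have $\widehat{t'}(y)\leq\widehat{r'}(y)\ll f(y)$, and hence $f(y)\in U_s^\gg$.
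\end{proof}

\section{Algebras without $K_1$ obstructions}\label{sec:sr}

In this section we prove that a $\C(X)$-algebra without $K_1$ obstructions over a one dimensional space has stable rank one. We first record that invertibility is a local matter.

\begin{lemma}\label{lem:inv}
Let $A$ be a $\C(X)$-algebra. The pairs $(g,x)$ with $g(x)$ invertible form an open subset of $(1+A)\times X$. If $g\in1+A$ and $g(x)$ is invertible for all $x$, then $g$ is invertible.
\end{lemma}
\begin{proof}
If $g(x)$ is invertible, lift its inverse to $h\in1+A$. Then $\|(1-hg')(y)\|<1$ and $\|(1-g'h)(y)\|<1$ for $(g',y)$ near $(g,x)$, which proves the first claim. For the second, combine finitely many such elements $h_j$ by a partition of unity $(\lambda_j)$ subordinate to the corresponding neighborhoods. The element $h=1+\sum_j\lambda_j(h_j-1)$ satisfies $\|1-hg\|<1$ and $\|1-gh\|<1$.
\end{proof}

For a closed left ideal $L$ of a C$^*$-algebra $D$, let $G(L)$ be the set of elements of $1+L$ that are invertible in $D^\sim$. It is a group, since $(1+l)^{-1}=1-(1+l)^{-1}l$.

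\begin{lemma}\label{lem:exp}
Let $D$ have stable rank one, and suppose that $K_1(I)=0$ for every closed two-sided ideal $I$ of $D$. If $L$ is a closed left ideal of $D$, then every element of $G(L)$ has the form $\exp(l_1)\cdots\exp(l_m)$ with $l_i\in L$.
\end{lemma}
\begin{proof}
By the logarithmic series, $\exp(L)$ contains a neighborhood of $1$ in $G(L)$. It is therefore enough to show that $G(L)$ is connected.

The hereditary subalgebra $H=L\cap L^*$ has stable rank one and trivial $K_1$. Thus any invertible element of $1+H$ is joined to $1$ by a path of invertible elements of $H^\sim$. After division by its scalar part, this path lies in $1+H$, hence in $G(L)$.

Now let $1+l\in G(L)$. Put $e=l^*l(\eta+l^*l)^{-1}\in H$ and $e_\tau=1-\tau+\tau e$. Since $le\to l$ as $\eta\to0$, we may fix $\eta>0$ such that $1+le_\tau$ is invertible for all $\tau\in[0,1]$. Then $1+e_\tau l$ is invertible too, because $le_\tau$ and $e_\tau l$ have the same nonzero spectrum. This is a path in $G(L)$ from $1+l$ to $1+el\in1+H$.
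\end{proof}

\begin{theorem}\label{thm:sr}{\rm (cf. \cite[Theorem 1.11]{ABPP})}
Let $X$ be a compact metrizable space with $\dim X\leq1$, and let $A$ be a $\C(X)$-algebra without $K_1$ obstructions. Then $A$ has stable rank one.
\end{theorem}
\begin{proof}
It suffices to approximate each $a\in1+A$ by invertible elements. Let $0<\epsilon<1$, and put $b=(\epsilon-|a|)_+\in A$ and $L=\overline{Ab}$. We will find an invertible element $a+l$ with $l\in L$. This is enough, because
\[
a-(a+l)(1+nb)^{-1}=a\,nb(1+nb)^{-1}-l(1+nb)^{-1}.
\]
Indeed, the first term on the right has norm at most $\epsilon$ by functional calculus. The second tends to $0$ as $n\to\infty$, since $\|b(1+nb)^{-1}\|\leq1/n$ and $l\in\overline{Ab}$.

Call a closed set $K\subseteq X$ \emph{good} if some $g\in a+L$ is invertible at every point of $K$. By Lemma \ref{lem:inv}, we have to show that $X$ is good.

\emph{Every $x\in X$ has a good neighborhood.} Since $a^*a+b$ is invertible and $A_x$ has stable rank one, there is an invertible $h\in A_x^\sim$, close to $a(x)^*$, such that $ha(x)+b(x)$ is invertible. Lift $h^{-1}$ to $k\in A^\sim$. Then $a+kb$ is invertible at $x$, and hence near $x$.

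\emph{If $K$ and $K'$ are good and $Z=K\cap K'$ has dimension at most zero, then $K\cup K'$ is good.} Let $g,g'\in a+L$ be invertible on $K$ and $K'$, respectively. For $w\in G(L)$, the element $gw$ lies in $a+L$ and is invertible on $K$. Let $O(w)$ be the set of $y\in X$ such that the segment from $g(y)w(y)$ to $g'(y)$ consists of invertible elements. This set is open, by Lemma \ref{lem:inv} and compactness of the segment. We look for $w$ with $Z\subseteq O(w)$.

For $x\in Z$ we have $g(x)^{-1}g'(x)\in G(L_x)$, where $L_x$ is the closure of the image of $L$ in $A_x$. By Lemma \ref{lem:exp}, this element is a limit of values at $x$ of products of exponentials of elements of $L$. Hence $x\in O(w_x)$ for one such product $w_x$. Partition $Z$ into compact sets $Z_1,\dots,Z_n$ with $Z_j\subseteq O(w_{x_j})$, and choose $\lambda_j\in\C(X)$ equal to $1$ on $Z_j$ and to $0$ on $Z\setminus Z_j$. Let $w_j$ be obtained from $w_{x_j}$ by multiplying each exponent by $\lambda_j$. Then $w=w_1\cdots w_n\in G(L)$ agrees with $w_{x_j}$ on $Z_j$, so $Z\subseteq O(w)$.

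The closed sets $K\setminus O(w)$ and $K'\setminus O(w)$ are disjoint. Take a continuous $\lambda\colon X\to[0,1]$ that is $1$ on the first and $0$ on the second. Then $g'+\lambda(gw-g')\in a+L$ is invertible on $K\cup K'$, as claimed.

Finally, cover $X$ by open sets $U_1,\dots,U_m$ whose closures are good and whose boundaries have dimension at most zero. Put $K_j=\overline{U_1}\cup\dots\cup\overline{U_j}$. If $K_{j-1}$ is good, then so is $K_j$, being the union of the good sets $K_{j-1}\setminus U_j$ and $\overline{U_j}$, which meet inside $\partial U_j$. Hence $X=K_m$ is good.
\end{proof}

\section{Simultaneous comparison and continuous sections}\label{sec:sections}

We now describe $\Cu(A)$ for a $\C(X)$-algebra $A$ of stable rank one, where $X$ is any compact Hausdorff space. Stable rank one is used only through the following lemma. Density conditions of this kind, for $pAq$ with $p$ and $q$ projections, were considered by Blackadar in \cite{Bla}.

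\begin{lemma}\label{lem:dense}
Let $A$ be a C$^*$-algebra of stable rank one, let $b\in A_+$ and let $v\in\overline{bA}$. Then
\[
\mathcal O_v=\{z\in\overline{bA}\mid z^*z+(1-v^*v)^2\text{ is invertible in }A^\sim\}
\]
is open and dense in $\overline{bA}$.
\end{lemma}
\begin{proof}
Openness is clear. Let $z\in\overline{bA}$. Since $zv^*$ lies in $\Her(b)$, which has stable rank one, there is an invertible $g\in\Her(b)^\sim$ as close to $zv^*$ as we wish. Then
\[
z'=z+(g-zv^*)v=gv+z(1-v^*v)
\]
lies in $\overline{bA}$ and is as close to $z$ as we wish. The left ideal $A^\sim z'+A^\sim(1-v^*v)$ contains $gv$, hence $v$, hence $1$. So the column with entries $z'$ and $1-v^*v$ is left invertible, which means that $z'\in\mathcal O_v$.
\end{proof}

\begin{proposition}\label{prop:simult}
Let $A$ be a $\C(X)$-algebra of stable rank one. Suppose that $a_1,\dots,a_n,b\in A_+$ satisfy $a_i(x)\preceq b(x)$ for all $i$ and all $x\in X$. Then, for every $\epsilon>0$, there is $z\in\overline{bA}$ such that
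\[
z(a_i-\epsilon)_+z^*\sim(a_i-\epsilon)_+\quad\text{for all }i.
\]
\end{proposition}
\begin{proof}
Put $c_i=(a_i-\epsilon)_+$. By Lemma \ref{lem:local}(i) and compactness, there is a finite set $E\subseteq\overline{bA}$ such that, for each $i$ and $x$, the element $(1-v^*v)c_i^{1/2}$ vanishes at $x$ for some $v\in E$. By Lemma \ref{lem:dense} we may choose $z\in\bigcap_{v\in E}\mathcal O_v$. Thus there is $\delta>0$ with
\[
z^*z+(1-v^*v)^2\geq\delta\quad\text{for all }v\in E.
\]
Multiply on both sides by $c_i^{1/2}$ and evaluate at $x$, using the appropriate $v$. This shows that
\[
\delta c_i\leq c_i^{1/2}z^*zc_i^{1/2}\leq\|z\|^2c_i
\]
in every fiber, and hence in $A$. Therefore $c_i\sim c_i^{1/2}z^*zc_i^{1/2}\sim zc_iz^*$.
\end{proof}

For a continuous section $f$, put
\[
D_f=\{s\in\Cu(A)\mid s\ll r\text{ for some }r\in\Cu(A)\text{ with }\hat r\leq f\}.
\]

\begin{proposition}\label{prop:directed}
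Let $A$ be a $\C(X)$-algebra of stable rank one and let $f$ be a continuous section. Then $D_f$ is upward directed, and $f(x)=\sup_{s\in D_f}\hat s(x)$ for all $x\in X$.
\end{proposition}
\begin{proof}
The formula for $f(x)$ follows from Lemma \ref{lem:cont}(iii), since each $r$ with $\hat r\leq f$ is the supremum of an increasing sequence in $D_f$.

Assume that $A$ is stable, and let $s_1,s_2\in D_f$. Choose $a_i\in A_+$ and $t_i\in D_f$ with $s_i\ll[a_i]\ll t_i$. Fix $x\in X$. As $\hat t_1(x),\hat t_2(x)\ll f(x)$, Lemma \ref{lem:cont}(iii) gives $r$ with $\hat r\leq f$ and $\hat t_1(x),\hat t_2(x)\leq\hat r(x)$. By Lemma \ref{lem:local}(ii), we have $[a_1(y)],[a_2(y)]\leq\hat r(y)$ for $y$ in an open neighborhood $U$ of $x$. Take $\lambda\in\C(X)_+$ equal to $0$ near $x$ and to $1$ outside $U$, and let $b\in A_+$ represent $r+[\lambda(a_1+a_2)]$. Then $a_i(y)\preceq b(y)$ for all $y\in X$, while $[b(y)]\leq f(y)$ for $y$ near $x$. By compactness, we obtain $b_1,\dots,b_m\in A_+$ such that
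\begin{enumerate}[\rm(a)]
\item $a_i(y)\preceq b_j(y)$ for all $i$, $j$ and $y$;
\item for each $y\in X$ there is $j$ with $[b_j(y)]\leq f(y)$.
\end{enumerate}

Choose $\epsilon>0$ with $s_i\ll[(a_i-\epsilon)_+]$ for $i=1,2$, and apply Proposition \ref{prop:simult} to $a_1$, $a_2$ and $b_1$. The elements $a_i'=z(a_i-\epsilon)_+z^*\in\Her(b_1)$ satisfy
\[
s_i\ll[a_i']\leq[a_i],\qquad a_1'+a_2'\preceq a_1+a_2,\qquad a_1'+a_2'\preceq b_1.
\]
By the first relation, (a) still holds for $a_1',a_2'$, and we may repeat this step with the new pair and $b_2$, then with $b_3$, and so on. By the second, the upper bounds already obtained for the sum are kept at each step. After $m$ steps, the class $t$ of the sum satisfies $s_1,s_2\ll t\leq[b_j]$ for all $j$. Now (b) gives $\hat t\leq f$, so any $s$ with $s_1,s_2\leq s\ll t$ belongs to $D_f$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $X$ be a compact Hausdorff space and let $A$ be a $\C(X)$-algebra of stable rank one. Then
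\[
\alpha\colon\Cu(A)\to\Gamma(X,F_{\Cu(A)}),\qquad s\mapsto\hat s,
\]
is an order embedding. If $\Cu(A)$ is countably based, then $\Gamma(X,F_{\Cu(A)})$ belongs to $\Cu$ and $\alpha$ is an isomorphism in $\Cu$.
\end{theorem}
\begin{proof}
Assume that $A$ is stable. The map $\alpha$ preserves addition and order. If $a(x)\preceq b(x)$ for all $x$, then Proposition \ref{prop:simult} with $n=1$ shows that each $(a-\epsilon)_+$ is equivalent to an element of $\Her(b)$. Hence $a\preceq b$, and $\alpha$ is an order embedding.

Suppose that $\Cu(A)$ has a countable basis $\mathcal B$, and let $f$ be a continuous section. The countable set $\mathcal B\cap D_f$ is cofinal in $D_f$, which is directed by Proposition \ref{prop:directed}. So $D_f$ has a cofinal increasing sequence $(s_n)$. Its supremum $s$ satisfies $\hat s(x)=\sup_n\hat s_n(x)=f(x)$ for all $x$. Thus $\alpha$ is an isomorphism of ordered semigroups. Since suprema and $\ll$ are determined by the order, the last assertion follows.
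\end{proof}

Theorems \ref{thm:sr} and \ref{thm:general} together give the result we set out to prove.

\begin{theorem}\label{thm:main}{\rm (cf. \cite[Theorem 3.12]{ABP})}
Let $X$ be a compact metrizable space with $\dim X\leq1$. Let $A$ be a continuous field over $X$, or more generally a $\C(X)$-algebra, without $K_1$ obstructions. Then $\alpha\colon\Cu(A)\to\Gamma(X,F_{\Cu(A)})$ is an order embedding. If $\Cu(A)$ is countably based, in particular if $A$ is separable, then $\alpha$ is an order isomorphism in $\Cu$.\qed
\end{theorem}

Theorem \ref{thm:general} covers more algebras than Theorem \ref{thm:main}. For instance, \cite[Section 1]{ABPP} contains a continuous field of stable rank one over $[0,1]$ whose fibers have nonzero $K_1$ on a dense set.

\section{The Murray-von Neumann sheaf and the countability hypothesis}\label{sec:further}

This section is not needed for the proof above. We first deduce the equivalence of invariants obtained in \cite[Theorem 4.9]{ABP}. Let $\Cu_A$ and $\mathbb V_A$ be the presheaves $K\mapsto\Cu(A(K))$ and $K\mapsto V(A(K))$ on the closed sets with nonempty interior, where $V$ denotes the Murray-von Neumann semigroup. The module structure of $A$ gives an action of $\Cu(\C(X))$ on $\Cu(A)$, and the section induced by $[h]s$ is $x\mapsto\operatorname{rank}(h(x))\,\hat s(x)$. We use that, if $D$ has stable rank one, then $V(D)$ with its algebraic order is the set of $e\in\Cu(D)$ with $e\ll e$. If $D$ also has real rank zero, then each element of $\Cu(D)$ is the supremum of an increasing sequence in $V(D)$ (see \cite{CEI}).

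\begin{corollary}
Let $X$ be compact and metrizable. Let $A$ and $B$ be $\C(X)$-algebras of stable rank one, for example as in Theorem \ref{thm:sr}, with countably based Cuntz semigroups and with fibers of real rank zero. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item There is an isomorphism $\Cu(A)\cong\Cu(B)$ that preserves the action.
\item $\Cu_A\cong\Cu_B$.
\item $\mathbb V_A\cong\mathbb V_B$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) $\implies$ (ii): Theorem \ref{thm:general}, applied to $A(K)$, identifies $\Cu(A(K))$ with $\{\hat s|_K\mid s\in\Cu(A)\}$. If $\lambda\in\C(X)_+$ has zero set $K$, the same theorem shows that $\hat s|_K\leq\hat t|_K$ if and only if $s\leq t+[\lambda]s$. An isomorphism as in (i) respects this relation, so it descends to every $K$.

(ii) $\implies$ (iii): Restrict to the elements $e$ with $e\ll e$.

(iii) $\implies$ (i): The algebra $A_x$ is the inductive limit of the $A(K)$ over the closed neighborhoods $K$ of $x$. Hence an isomorphism $(\varphi_K)$ of presheaves induces isomorphisms $\varphi_x\colon V(A_x)\to V(B_x)$. These extend by suprema to isomorphisms $\varphi_x\colon\Cu(A_x)\to\Cu(B_x)$.

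Let $s\in\Cu(A)$. We claim that the section $f(x)=\varphi_x(\hat s(x))$ is continuous. Given $p\ll f(x)$, choose a closed neighborhood $K$ of $x$ and $e\in V(A(K))$ with $\hat e(x)\leq\hat s(x)$ and $p\leq\varphi_x(\hat e(x))$. Since $e\ll e$, Lemma \ref{lem:local}(ii), applied in $A(K)$, gives $\hat e\leq\hat s$ near $x$. So any lift $r\in\Cu(B)$ of $\varphi_K(e)$ satisfies condition (ii) of Lemma \ref{lem:cont}, and the claim follows. By symmetry and Theorem \ref{thm:general}, the maps $\varphi_x$ induce an isomorphism $\Cu(A)\cong\Cu(B)$. It preserves the action, because each $\varphi_x$ commutes with finite and infinite multiples.
\end{proof}

We close by showing that surjectivity in Theorem \ref{thm:main} can fail if no countability assumption is made, even for a trivial field.

\begin{example}
Let $\Omega\subseteq[0,1]$ be the Cantor set, and let $D=\C(\Omega)+c_0(\Omega)\subseteq\ell^\infty(\Omega)$. The two summands meet only in $0$, since $\Omega$ has no isolated points. As $D$ is commutative and generated by projections, all its ideals are inductive limits of finite dimensional algebras. Thus $A=\C([0,1],D)$ has no $K_1$ obstructions.

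For $x\in[0,1]$, define $\rho_x\in\C(\Omega)$ by $\rho_x(\omega)=|\omega-x|$, and let $e_x\in c_0(\Omega)$ be the indicator function of $\{x\}\cap\Omega$. Put $f(x)=[\rho_x+e_x]$. For $y\neq x$ we have $e_x\leq|x-y|^{-1}\rho_y$. So the element $y\mapsto\rho_y+e_x$ of $A$ induces a section that lies below $f$ and agrees with $f$ at $x$. By Lemma \ref{lem:cont}, $f$ is continuous.

Suppose that $f$ is induced by $a\in\C([0,1],D\otimes\mathcal K)_+$. The range of $a$ is separable, so it lies in $(\C(\Omega)+c_0(N))\otimes\mathcal K$ for some countable $N\subseteq\Omega$. Pick $x\in\Omega\setminus N$, and consider the characters of $D$ that send $h+k$, with $h\in\C(\Omega)$ and $k\in c_0(\Omega)$, to $h(x)+k(x)$ and to $h(x)$. They agree on $\C(\Omega)+c_0(N)$, so they assign the same rank to $a(x)$. But they send $\rho_x+e_x$ to $1$ and to $0$, respectively. This contradicts $[a(x)]=f(x)$.
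\end{example}

\begin{thebibliography}{99}

\bibitem{ABP} R. Antoine, J. Bosa and F. Perera, \emph{The Cuntz semigroup of continuous fields}, Indiana Univ. Math. J. \textbf{62} (2013), 1105--1131; arXiv:1205.6608.

\bibitem{ABPP} R. Antoine, J. Bosa, F. Perera and H. Petzka, \emph{Geometric structure of dimension functions of certain continuous fields}, J. Funct. Anal. \textbf{266} (2014), 2403--2423; arXiv:1305.7495.

\bibitem{APRT} R. Antoine, F. Perera, L. Robert and H. Thiel, \emph{C$^*$-algebras of stable rank one and their Cuntz semigroups}, Duke Math. J. \textbf{171} (2022), 33--99; arXiv:1809.03984.

\bibitem{APS} R. Antoine, F. Perera and L. Santiago, \emph{Pullbacks, $C(X)$-algebras, and their Cuntz semigroup}, J. Funct. Anal. \textbf{260} (2011), 2844--2880; arXiv:1101.4776.

\bibitem{Bla} B. Blackadar, \emph{The stable rank of full corners in C$^*$-algebras}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2945--2950.

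\bibitem{Bl} E. Blanchard, \emph{D\'eformations de C$^*$-alg\`ebres de Hopf}, Bull. Soc. Math. France \textbf{124} (1996), 141--215.

\bibitem{Br} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of C$^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{Can} L. Cantier, \emph{Continuous fields of interval algebras}, arXiv:2504.10328.

\bibitem{CEI} K. T. Coward, G. A. Elliott and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C$^*$-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem{En} R. Engelking, \emph{Dimension theory}, North-Holland, Amsterdam, 1978.

\bibitem{Ex} R. Exel, \emph{A Fredholm operator approach to Morita equivalence}, $K$-Theory \textbf{7} (1993), 285--308.

\bibitem{GP} E. Gardella and F. Perera, \emph{The modern theory of Cuntz semigroups of C$^*$-algebras}, arXiv:2212.02290.

\bibitem{HV} R. H. Herman and L. N. Vaserstein, \emph{The stable range of C$^*$-algebras}, Invent. Math. \textbf{77} (1984), 553--555.

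\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Infinite non-simple C$^*$-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{NOP} M. Nagisa, H. Osaka and N. C. Phillips, \emph{Ranks of algebras of continuous C$^*$-algebra valued functions}, Canad. J. Math. \textbf{53} (2001), 979--1030.

\bibitem{NS} P. W. Ng and T. Sudo, \emph{On the stable rank of algebras of operator fields over metric spaces}, arXiv:math/0205119.

\bibitem{Rie1} M. A. Rieffel, \emph{Dimension and stable rank in the K-theory of C$^*$-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem{Rie2} M. A. Rieffel, \emph{The homotopy groups of the unitary groups of non-commutative tori}, J. Operator Theory \textbf{17} (1987), 237--254.

\bibitem{Rob} L. Robert, \emph{The Cuntz semigroup of some spaces of dimension at most two}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{35} (2013), 22--32.

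\bibitem{Tik} A. Tikuisis, \emph{The Cuntz semigroup of continuous functions into certain simple C$^*$-algebras}, Internat. J. Math. \textbf{22} (2011), 1051--1087.

\end{thebibliography}

\end{document}
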